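\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\G{\mathbb G}
\def\H{\mathbb H}
\def\L{\mathbb L}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\g{\mathfrak g}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fk{\mathfrak k}
\def\fn{\mathfrak n}
\def\k{\mathbf k}
\def\m{\mathrm m}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Discrete Loomis--Whitney inequalities on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.0cm}

{\bf Abstract.} We study the Loomis--Whitney problem for finite subsets of a Carnot group over a field. On the first Heisenberg group it is the Szemer\'edi--Trotter theorem. We solve it, up to constants, on all Carnot groups of step two. In characteristic zero the exponents are those of the Newton polytope of the continuous theory, and over $\F_p$ we obtain the right bound for sets of every size. In arbitrary step we prove that a set whose points lie on $k$-rich lines in all $m$ horizontal directions has at least $ck^m\min(k^2,p)^{N-m}$ elements, where $N$ is the dimension. This is sharp over $\F_p$ for $k\ge\sqrt p$. In characteristic zero it raises the elementary exponent $N$ to $2N-m$, which is less than the homogeneous dimension when the step is at least three. The tools are a zero estimate based on Wronskians and an entropy that increases along a flag of subgroups.

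\section{Introduction}

\subsection{Loomis--Whitney and Szemer\'edi--Trotter inequalities}

The inequality of Loomis and Whitney \cite{LW49} is a counting statement. If $E\subset\Z^m$ is finite and $P_j$ forgets the $j$-th coordinate, then
\[
|E|^{m-1}\le\prod_{j=1}^m|P_j(E)|,
\]
where $|\cdot|$ denotes cardinality. The version for Lebesgue measure $\m$ follows by approximation.

On a Carnot group one projects along the cosets of horizontal one-parameter subgroups, and non-commutativity improves the exponents. The inequality for Lebesgue measure was proved on Heisenberg groups by F\"assler and Pinamonti \cite{FP22}. Zhang \cite{Z24} proved it on the corank $1$ groups $\H(d,\boldsymbol\alpha)$ of dimension $d+2n+1$, where it reads
\begin{equation}\label{zhang}
\m(E)\le C\prod_{j=1}^{d}\m(\pi_j(E))^{\frac1{d+2n+1}}\prod_{j=d+1}^{d+2n}\m(\pi_j(E))^{\frac{n+1}{n(d+2n+1)}} .
\end{equation}
That paper uses entropy, following \cite{CC09}, to reduce to the first Heisenberg group $\H^1$, and it raises the problem of general Carnot groups. Further cases and variants are in \cite{H26,HS24,MZ26}. Locally and away from endpoints, Tao and Wright \cite{TW03} and Stovall \cite{S11} showed that the exponents are described by a Newton polytope.

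We ask for the counting statements behind these inequalities. They are stronger (see Subsection \ref{sscont}) and of a different nature. On $\H^1$ the two families of cosets are the points and the lines of a plane, and the group elements are the incident pairs. So the discrete problem on $\H^1$ is the Szemer\'edi--Trotter theorem \cite{ST83}; the link with incidences was exploited in \cite{FOP20}.

In the continuous theory the gain comes from a Jacobian, which counting measure does not see. Counting alternating paths, as in \cite{C98}, only gives exponents governed by the topological dimension. Discrete Brascamp--Lieb inequalities under dimension conditions \cite{CDKSY,J26,Sl26} are of the same first-order kind. Nothing better holds uniformly over all fields, as the whole group over a finite field shows. Any further gain has to use the characteristic.

\subsection{Carnot groups over a field}

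Let $\F$ be a field and $p$ its characteristic, with the convention that $p=\infty$ in characteristic zero. Let $\g=\g_1\oplus\dots\oplus\g_s$ be a graded Lie algebra over $\F$, generated by $\g_1$, with $s<p$. The Baker--Campbell--Hausdorff formula makes $\g$ into a group $\G$, a {\it Carnot group of step $s$}. Subalgebras are subgroups, and we write $\exp V$ for $V\in\g$ regarded as an element of $\G$. Put
\[
N:=\dim\g,\qquad m:=\dim\g_1,\qquad Q:=\sum_{i=1}^s i\dim\g_i .
\]

Fix a basis $X_1,\dots,X_m$ of $\g_1$ and let $\L_j:=\exp(\F X_j)$. The left cosets $g\L_j$ are the {\it $j$-lines}, and $\pi_j:\G\to\G/\L_j$ is the {\it $j$-th projection}. On $\H(d,\boldsymbol\alpha)$ these are the projections in \eqref{zhang}.

Given positive reals $\k=(k_1,\dots,k_m)$, a finite non-empty set $E\subset\G$ is {\it $\k$-rich} if
\[
|E\cap e\L_j|\ge k_j,\qquad\forall\, e\in E,\ 1\le j\le m .
\]
Lower bounds for rich sets give Loomis--Whitney inequalities through the following standard fact.

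\begin{lemma}\label{prune}
Every finite non-empty $E\subset\G$ contains a $\k$-rich set with $k_j=|E|/(2m|\pi_j(E)|)$.
\end{lemma}

\begin{proof}
As long as some $j$-line contains at least one but fewer than $k_j$ of the remaining points, remove them. No line is used twice, so at most $\sum_jk_j|\pi_j(E)|=|E|/2$ points are removed.
\end{proof}

\subsection{Main results}

Our first theorem holds in every step. Let $N_j$ be the dimension of the subalgebra generated by $X_1,\dots,X_j$.

\begin{theorem}\label{t1}
There is $c>0$, depending only on $N$, such that every $\k$-rich set $E\subset\G$ with $p\ge k_1\ge\dots\ge k_m\ge64N^2$ satisfies
\[
|E|\ge c\prod_{j=1}^mk_j\prod_{j=2}^m\min(k_{j-1}k_j,p)^{N_j-N_{j-1}-1}.
\]
In particular, if all $k_j$ equal $k$, then $|E|\ge c\,k^m\min(k^2,p)^{N-m}$.
\end{theorem}

In step two we have a complete answer. Let $r:=\dim\g_2$. Call a set $\mathcal I$ of $r$ pairs $\{i,j\}$ a {\it basis} if the corresponding brackets $[X_i,X_j]$ span $\g_2$, and put
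\[
V(\k):=\prod_{j=1}^mk_j\cdot\max_{\mathcal I\text{ basis}}\ \prod_{\{i,j\}\in\mathcal I}\min(k_ik_j,p).
\]

\begin{theorem}\label{t2}
There is an absolute constant $c>0$ such that, on every Carnot group of step two, every $\k$-rich set $E$ with $k_1,\dots,k_m\ge2$ satisfies
\[
|E|\ge c^{\,r}\,V(\k).
\]
\end{theorem}

For a basis $\mathcal I$, let $b_j(\mathcal I)$ be $1$ plus the number of pairs of $\mathcal I$ containing $j$. Let $\mathcal N$ be the convex hull of the vectors $b(\mathcal I)$. It is the face $\sum_jb_j=Q$ of the Newton polytope of \cite{S11}.

\begin{corollary}\label{c1}
Let $\G$ have step two over a field of characteristic zero, and let $b\in\mathcal N$. Then every finite $E\subset\G$ satisfies
\begin{equation}\label{LW}
|E|\le C\prod_{j=1}^m|\pi_j(E)|^{\frac{b_j}{Q-1}}+4m\max_j|\pi_j(E)|,
\end{equation}
where $C$ depends only on $N$.
\end{corollary}

\begin{proof}
Take $\k$ from Lemma \ref{prune}. If some $k_j<2$, the last term exceeds $|E|$. Otherwise Theorem \ref{t2} gives $|E|\ge c^r\prod_jk_j^{b_j}$ for each $b=b(\mathcal I)$, hence for each $b\in\mathcal N$. Now insert the values of $k_j$ and use $\sum_jb_j=Q$.
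\end{proof}

On $\H(d,\boldsymbol\alpha)$ the barycenter of $\mathcal N$ gives exactly the exponents of \eqref{zhang}. The last term of \eqref{LW} is needed because of sets contained in a single line.

\begin{remark}\label{rsharp}
For groups defined over $\Q$, Theorem \ref{t2} is sharp up to constants for all $\k$, both in characteristic zero and over $\F_p$ for large $p$ and $k_j\le p$. Theorem \ref{t1} is sharp over $\F_p$, in every step, when $k_{m-1}k_m\ge p$. See Subsection \ref{sssharp}.
\end{remark}

\begin{remark}
In characteristic zero, lattice boxes suggest that a $(k,\dots,k)$-rich set always has at least $ck^Q$ elements. Theorem \ref{t1} gives the exponent $2N-m$, which equals $Q$ only when $s\le2$. We do not prove the expected bound for $s\ge3$. On the Engel group, its version with unequal $k_j$ contains the problem of bounding the tangencies among $L$ parabolas by $O(L^{4/3})$; the bound in \cite{ESZ16} is $O(L^{3/2})$.
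\end{remark}

\subsection{The planar case}

We claim no novelty for $\G=\H^1$. There Theorems \ref{t1} and \ref{t2} are due to Szemer\'edi and Trotter \cite{ST83} over $\R$, and to T\'oth \cite{T15} and Zahl \cite{Za15} over $\mathbb C$. A weaker bound in positive characteristic is in \cite{SZ17}, and Loomis--Whitney inequalities on Heisenberg groups over finite fields are studied in \cite{CPT}.

To our recollection, Lewko \cite{Le26} has recently proved the sharp planar bound over arbitrary fields by a polynomial method. We have not been able to consult that preprint and we use no result from it. The idea that such a proof exists comes from there, and Section \ref{s3}, specialized to $\H^1$, may overlap with it.

\subsection{Idea of the proof}

For Theorem \ref{t1}, let $K$ be the subgroup generated by $X_1,\dots,X_{m-1}$, and suppose all $k_j$ equal $k$. If $E$ meets few cosets of $K$, they lie in the zero set of a polynomial $F$ whose degree is a small multiple of $k^2$, and whose degree along $m$-lines is a small multiple of $k$. The second condition lets us differentiate $F$ about $k$ times along $K$ and still conclude that the derivatives vanish on whole $m$-lines.

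The first derivatives of $F$ transverse to a coset span a space of dimension at most $N$. By the previous observation, the Wronskian of this space vanishes to order about $k$ at the points of $E$ where $X_mF$ is not already forced to vanish. This is too much for a polynomial of its degree. So all derivatives of $F$ vanish on the cosets, which is absurd for a minimal $F$. The use of Wronskians goes back to Roth \cite{R55} and is in the spirit of Stepanov's method. The passage to a minimal polynomial is familiar from the joints problem \cite{GK10}.

For Theorem \ref{t2} we restate the planar case as a lower bound for the mutual information of an incident point and line. We then climb from $\{0\}$ to $\g$ along a flag of subalgebras, ordered according to the sizes of the $k_j$. Each time a new bracket enters, a copy of $\H^1$ appears as a subquotient. A corrected entropy adds up the gains from these copies without counting any twice. Reducing to $\H^1$ by entropy is the strategy of \cite{Z24}.

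\subsection{Structure of the paper}

Section \ref{s2} collects the facts on polynomials and entropy that we need. Theorem \ref{t1} is proved in Section \ref{s3} and Theorem \ref{t2} in Section \ref{s4}. Section \ref{s5} treats sharpness, gives an application to the moment curve, and recovers the continuous inequalities.

\section{Preliminaries}\label{s2}

Extending scalars does not affect richness. So in this section and the next we assume that $\F$ is infinite.

\subsection{Polynomials on Carnot groups}

Choose linear coordinates adapted to the grading, and give weight $i$ to the coordinates on $\g_i$. We write $\deg F$ for the weighted degree of a polynomial $F$ on $\G$. It is at least the ordinary degree. Each coordinate of $gh$ is a polynomial in $(g,h)$ that is homogeneous of the matching weight. Hence translations do not increase $\deg$.

An element $V\in\g$ acts by $VF(g):=\partial_uF(g\exp uV)|_{u=0}$. This is a representation of $\g$, and it strictly lowers $\deg$. We have Taylor's formula:
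\begin{equation}\label{taylor}
\text{for } i<p,\text{ the coefficient of }u^i\text{ in }F(g\exp uV)\text{ is }V^iF(g)/i! .
\end{equation}
Suppose that $\deg F<p$. By \eqref{taylor}, if $VF=0$ for all $V$ then $F$ is constant. Also, if $F\neq0$ and $g\in\G$, then $V^iF(g)\ne0$ for some $V$ and $i\ge0$. Since $\g_1$ generates $\g$, it follows that
\begin{equation}\label{word}
X_{j_1}\cdots X_{j_l}F(g)\ne0\quad\text{for some }l\ge0\text{ and }j_1,\dots,j_l .
\end{equation}

For $X\in\g_1$, let $\deg_XF$ be the degree in $t$ of the polynomial $(g,t)\mapsto F(g\exp tX)$.

\begin{lemma}\label{ldeg}
For all $V\in\g$ we have $\deg_XVF\le\deg_XF+N$. If $V\in\g_i$ and $WF=0$ for all $W\in\g_{i+1}\oplus\dots\oplus\g_s$, then $\deg_XVF\le\deg_XF$.
\end{lemma}

\begin{proof}
Moving $\exp uV$ to the left of $\exp tX$ gives
\[
VF(g\exp tX)=\sum_{l=0}^{s-1}\frac{t^l}{l!}\,\partial_uF\big(g\exp(u\,\ad_X^lV)\exp tX\big)\Big|_{u=0}.
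\]
Each derivative on the right has degree at most $\deg_XF$ in $t$, which proves the first claim. The $l$-th derivative equals $WF(g\exp tX)$ with $W=e^{-t\,\ad_X}\ad_X^lV$. Under the second hypothesis it vanishes for $l\ge1$.
\end{proof}

\subsection{Multiplicities and Wronskians}

The {\it order} of a polynomial at a point is the lowest ordinary degree in its expansion there. It is invariant under polynomial automorphisms, and it does not decrease under composition with a polynomial map. The next lemma adapts the multiplicity Schwartz--Zippel lemma of \cite{DKSS13}.

\begin{lemma}\label{lmult}
Let $E\subset\G$ be $(\kappa,\dots,\kappa)$-rich. Let $f\neq0$ be a polynomial with $\deg f<p$ that has order at least $I$ at every point of $E$. Then $\deg f\ge\kappa I$.
\end{lemma}

\begin{proof}
Call the one-point set $\F^0$ a tree. Call $T\subset\F^l$ a tree if its projection $T'$ to the first $l-1$ coordinates is a tree and each fiber over $T'$ has at least $\kappa$ points. We claim that a polynomial $P\ne0$ of order at least $I$ on a tree has total degree at least $\kappa I$.

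For $l=0$ the hypothesis forces $I\le0$. For $l\ge1$, let $P_0(t')t_l^d$ be the leading term of $P$ in $t_l$. Fix $t'\in T'$ and let $\mu$ be the order of $P_0$ at $t'$. Choose a monomial $u^\alpha$ of degree $\mu$ that occurs in $P_0(t'+u)$. The coefficient of $u^\alpha$ in $P(t'+u,t_l)$ is a polynomial in $t_l$ of degree exactly $d$, and it has order at least $I-\mu$ at each point of the fiber. Hence $\mu\ge I-d/\kappa$. By induction $P_0$ has total degree at least $\kappa I-d$, and the claim follows.

Now fix $e\in E$ and take a word as in \eqref{word} for $f$ at $e$. The polynomial
\[
P(t):=f\big(e\exp(t_1X_{j_1})\cdots\exp(t_lX_{j_l})\big)
\]
has a non-zero coefficient of $t_1\cdots t_l$, and its total degree is at most $\deg f$. The points $t$ for which all the partial products lie in $E$ form a tree, on which $P$ has order at least $I$.
\end{proof}

\begin{lemma}\label{lwr}
Let $U$ be a space of polynomials on $\G$ of dimension $\nu\ge1$, all with $\deg\le D<p$. There is a polynomial $W\ne0$ with $\deg W\le\nu D$ and the following property. If some non-zero element of $U$ has order at least $I$ at a point, then $W$ has order at least $I-\nu$ there.
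\end{lemma}

\begin{proof}
Let $f_1,\dots,f_\nu$ be a basis. Let $R_j$ be the span, over the field of rational functions, of the rows $(\partial^\alpha f_1,\dots,\partial^\alpha f_\nu)$ with $|\alpha|\le j$. If $R_j=R_{j+1}$, then $R_j$ is closed under partial differentiation and contains all the rows. Since $D<p$, the values of the rows at the origin already have rank $\nu$. So $\dim R_j$ increases strictly until it reaches $\nu$.

Hence some $W=\det(\partial^{\alpha_i}f_j)$ with all $|\alpha_i|<\nu$ is non-zero. A change of basis multiplies $W$ by a constant. We may therefore take the given element of $U$ as $f_1$ and expand along the first column.
\end{proof}

\subsection{Shannon entropy}

Let $\xi$ be a finitely supported random element of $\G$. We write $H$ for Shannon entropy, with natural logarithms and the usual sign, which is opposite to that of \cite{Z24}. For a subalgebra $\fa$, let $\xi\fa$ denote the left coset of $\xi$, and put
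\[
\delta(\fa):=H(\xi\mid\xi\fa)=H(\xi)-H(\xi\fa).
\]

\begin{lemma}\label{lsuper}
If the subalgebras $\fa,\fb$ are contained in a subalgebra $\fc$, then
\[
\delta(\fb)-\delta(\fa\cap\fb)\le\delta(\fc)-\delta(\fa).
\]
\end{lemma}

\begin{proof}
The left side is $H(\xi\fa\mid\xi\fb)$ and the right side is $H(\xi\fa\mid\xi\fc)$. The coset $\xi\fc$ is a function of $\xi\fb$, and conditioning reduces entropy.
\end{proof}

We say that $\xi$ is {\it $\k$-spread} if
\[
\P(\xi=g)\le k_j^{-1}\,\P(\xi\in g\L_j),\qquad\forall\,g\in\G,\ 1\le j\le m .
\]
This implies $\delta(\F X_j)\ge\ln k_j$. A uniform random element of a $\k$-rich set is $\k$-spread.

\section{Proof of Theorem \ref{t1}}\label{s3}

Let $m\ge2$ and $X:=X_m$. Let $\fk$ be the subalgebra generated by $X_1,\dots,X_{m-1}$, and let $K$ be the corresponding Carnot group. Let $E$ be $(\kappa,\dots,\kappa,k)$-rich, where $\kappa,k\ge64N^2$ and $k\le p$. Put
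\[
D:=\frac{\min(k\kappa,p)}{64N^2},\qquad I:=\Big\lfloor\frac k{4N}\Big\rfloor .
\]
Then $D\ge k/(64N^2)\ge1$ and $I\ge\max(2N,k/(8N))$. We write $EK$ for the union of the cosets $eK$ with $e\in E$.

\subsection{A zero estimate}

If a polynomial vanishes on $EK$, so do its derivatives along $\fk$. The main point is that the same holds for the transverse direction $X$.

\begin{lemma}\label{lkey}
If $\deg F\le D$, $\deg_XF\le k/2$ and $F=0$ on $EK$, then $XF=0$ on $EK$.
\end{lemma}

\begin{proof}
Let $Y\in\fk$ and $0\le i\le I$. The polynomial $Y^iF$ vanishes on $E$, and Lemma \ref{ldeg} gives $\deg_XY^iF\le k/2+NI<k$. By richness it vanishes on every $m$-line that meets $E$. By \eqref{taylor}, for each $e_0\in E$, every monomial of
\begin{equation}\label{flat}
(t,Y)\mapsto F(e_0\exp(tX)\exp Y),\qquad t\in\F,\ Y\in\fk,
\end{equation}
has ordinary degree greater than $I$ in $Y$.

Fix $e\in E$. The set $E_K:=K\cap e^{-1}E$ is $(\kappa,\dots,\kappa)$-rich in $K$. For $V\in\g$ define a polynomial on $K$ by
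\[
\phi_V(h):=\partial_tF(e\exp(tV)h)|_{t=0}.
\]
It depends linearly on $V$. So $U:=\{\phi_V:V\in\g\}$ has dimension at most $N$, and its elements have $\deg\le D$. Define
\[
\psi:K\to U,\qquad\psi(h):=\phi_{\Ad(h)X}.
\]
The coordinates of $\psi$ in a basis of $U$ are polynomials with $\deg\le N$. Since $h\exp(tX)=\exp(t\Ad(h)X)h$, we have $XF(eh)=\psi(h)(h)$. It is therefore enough to prove that $\psi\equiv0$.

Let $h_0\in E_K$, take $e_0=eh_0$ in \eqref{flat}, and differentiate at $t=0$. The result is $\psi(h_0)(h_0\exp Y)$. Hence
\begin{equation}\label{order}
\text{the polynomial }\psi(h_0)\in U\text{ has order greater than }I\text{ at }h_0 .
\end{equation}

Suppose that $\psi$ has a non-zero coordinate $q$. Take $W$ from Lemma \ref{lwr}, and put $f:=Wq^I$. Let $h_0\in E_K$. If $\psi(h_0)=0$, then $q^I$ has order at least $I$ at $h_0$. Otherwise $W$ has order at least $I-N$ at $h_0$, by \eqref{order}. In both cases $f$ has order at least $I/2$ there.

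Moreover $f\neq0$ and $\deg f\le ND+NI<p$. Lemma \ref{lmult}, applied in $K$, gives $\kappa I/2\le ND+NI$. As $\kappa\ge4N$, we obtain
\[
\frac{k\kappa}{32N}\le\frac{\kappa I}4\le ND\le\frac{k\kappa}{64N},
\]
a contradiction.
\end{proof}

\begin{proposition}\label{pzero}
No non-zero polynomial $F$ with $\deg F\le D$ and $\deg_XF\le k/4$ vanishes on $EK$.
\end{proposition}

\begin{proof}
Otherwise take such an $F$ with $\deg F$ minimal. It is not constant and $\deg F<p$, so $VF\ne0$ for some $i$ and some $V\in\g_i$. Choose $i$ maximal. Then $\deg VF<\deg F$, and $\deg_XVF\le k/4$ by the second part of Lemma \ref{ldeg}.

The polynomial $VF$ is a linear combination of polynomials $X_{j_1}\cdots X_{j_i}F$, with $i\le N$. Apply the factors one at a time. Throughout, $\deg$ stays at most $D$ and $\deg_X$ stays at most $k/4+N^2\le k/2$. Each factor preserves vanishing on $EK$: for $X_m$ this is Lemma \ref{lkey}, and the others lie in $\fk$. So $VF$ vanishes on $EK$, contradicting minimality.
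\end{proof}

\subsection{Counting cosets}

\begin{proposition}\label{pcoset}
The set $E$ meets at least $c\,k\min(k\kappa,p)^{N-\dim\fk-1}$ left cosets of $K$, where $c>0$ depends only on $N$.
\end{proposition}

\begin{proof}
Every $g\in\G$ is uniquely $y\exp(tX)$, where $t$ is the $X_m$-coordinate of $g$ and $y$ has $X_m$-coordinate zero. The $N-1$ remaining coordinates of $y$ are homogeneous polynomials in $g$ of weight at most $N$. Consider the monomials $t^iy^\alpha$ with
\[
i\le\min(k/4,D/2),\qquad\max_l\alpha_l\le D/(2N^2).
\]
They are linearly independent and satisfy $\deg\le D$ and $\deg_X\le k/4$. Their number is at least $c'kD^{N-1}$, with $c'=c'(N)>0$.

Vanishing on one coset of $K$ imposes at most $(D+1)^{\dim\fk}\le(2D)^{\dim\fk}$ linear conditions on their span. By Proposition \ref{pzero}, the total number of conditions is at least the number of monomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
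We use induction on $m$. The case $m=1$ is trivial. For $m\ge2$ and $e\in E$, the set $K\cap e^{-1}E$ is $(k_1,\dots,k_{m-1})$-rich in $K$, so the induction hypothesis bounds $|E\cap eK|$ from below. Multiply this by the number of cosets given by Proposition \ref{pcoset}, with $\kappa=k_{m-1}$ and $k=k_m$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

We prove the following stronger statement. Theorem \ref{t2} is the case in which $\xi$ is uniform on $E$.

\begin{theorem}\label{t3}
There is an absolute constant $C$ such that, on every Carnot group of step two, every $\k$-spread $\xi$ with $k_1,\dots,k_m\ge2$ satisfies
\[
H(\xi)\ge\ln V(\k)-Cr .
\]
\end{theorem}

In this section $c,C$ are absolute constants that may change from line to line.

\subsection{The special case $\H^1$}

Here $\g$ has the basis $X_1,X_2,[X_1,X_2]$. The product $\exp(t_1X_1)\exp(t_2X_2)\exp(t_3X_1)$ has coordinates
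\begin{equation}\label{path}
\big(t_1+t_3,\ t_2,\ t_2(t_1-t_3)/2\big).
\end{equation}
So it determines $(t_1,t_2,t_3)$ when $t_2\ne0$. In particular, two distinct $1$-lines are met by at most one common $2$-line.

\begin{lemma}\label{lST}
\begin{enumerate}[(a)]
\item A $(k_1,k_2)$-rich set $E\subset\H^1$ with $k_1,k_2\ge576$ satisfies $|E|\ge c\,k_1k_2\min(k_1k_2,p)$.
\item If a finite set $E\subset\H^1$ meets at most $L_1$ of the $1$-lines and at most $L_2$ of the $2$-lines, then
\[
|E|\le C\big((L_1L_2)^{2/3}+L_1L_2/p+L_1+L_2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), assume by symmetry that $k_1\ge k_2$. If $k_1\le p$, apply Theorem \ref{t1}. If $k_1>p$, count paths of three steps inside $E$ from a fixed point. By \eqref{path} this gives $|E|\ge k_1^2(k_2-1)\ge k_1k_2p/2$. Part (b) follows from (a) and Lemma \ref{prune}.
\end{proof}

We need a version for non-uniform measures with no logarithmic loss.

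\begin{proposition}\label{pinfo}
If $\eta$ is a $(k_1,k_2)$-spread random element of $\H^1$ with $k_1,k_2\ge2$, then
\[
H(\pi_1\eta)+H(\pi_2\eta)-H(\eta)\ge\ln\min(k_1k_2,p)-C .
\]
\end{proposition}

\begin{proof}
Assume $k_1\ge k_2$ and put $M:=\min(k_1k_2,p)$. Let $\mu$ be the law of $\eta$ and $S$ its support. For $g\in S$ put
\[
a(g):=\mu(g\L_1),\qquad b(g):=\mu(g\L_2),\qquad\rho(g):=\frac{\mu(g)}{a(g)b(g)} .
\]
The left side of the inequality is $\E\ln\rho(\eta)$, and
\begin{equation}\label{layer}
\ln M-\E\ln\rho(\eta)\le\int_0^M\mu\{\rho\le\theta\}\,\frac{d\theta}\theta .
\end{equation}
We prove two bounds for the integrand.

\smallskip
{\it First bound.} Fix a $1$-line $A$, and let $\sigma$ be the mass of the union of the $2$-lines through the points of $S\cap A$. The part of this union on $A$ has mass at most $\sigma/k_2\le\sigma/2$. Any other $1$-line $A'$ meets the union in at most one point, whose mass is at most $\mu(A')/k_1$. Hence $\sigma\le2/k_1$. Multiplying by $\mu(A)$ and summing over $A$ gives $\sum_{g\in S}a(g)b(g)\le2/k_1$. Therefore
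\begin{equation}\label{first}
\mu\{\rho\le\theta\}\le2\theta/k_1 .
\end{equation}

{\it Second bound.} We claim that, for $0<\theta\le M$,
\begin{equation}\label{second}
\mu\{\rho\le\theta\}\le C(\theta/M)^{1/4}+C/k_2 .
\end{equation}
Put $T:=\theta k_1k_2$. Call $g\in S$ {\it light} if $\mu(g)\le1/T$, and {\it heavy} otherwise.

Select lines independently, taking each $j$-line $A$ with probability $\min(1,T\mu(A)/k_j)$. The numbers $L_1,L_2$ of selected lines are independent, with $\E L_j\le T/k_j$. So $\E(L_1L_2)\le T\theta$. Suppose $g$ is light and $\rho(g)\le\theta$. Then each of the numbers
\[
1,\qquad\frac{Ta(g)}{k_1},\qquad\frac{Tb(g)}{k_2},\qquad\frac{T^2a(g)b(g)}{k_1k_2}
\]
is at least $T\mu(g)$. Thus both lines through $g$ are selected with probability at least $T\mu(g)$. Apply Lemma \ref{lST}(b) to the points of $S$ whose two lines are selected, take expectations, use Jensen's inequality, and divide by $T$. This gives
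\[
\mu\{g\text{ light}:\rho(g)\le\theta\}\le C\Big(\Big(\frac\theta{k_1k_2}\Big)^{1/3}+\frac\theta p+\frac1{k_2}\Big),
\]
which is acceptable for \eqref{second}.

There are fewer than $T$ heavy points. Let $\beta$ be their total mass, and suppose $\beta k_2/4\ge576$, since otherwise $\beta\le C/k_2$. Starting from the heavy points, repeatedly remove all remaining points on a line $A$ (of either family) whenever their mass is positive and less than $\beta\mu(A)/4$. At most $\beta/2$ of the mass is removed. Since $\eta$ is spread, what remains is $(\beta k_1/4,\beta k_2/4)$-rich. Lemma \ref{lST}(a) gives $T\ge c\beta^4k_1k_2M$, that is, $\beta\le C(\theta/M)^{1/4}$. This proves \eqref{second}.

\smallskip
In \eqref{layer}, use \eqref{first} for $\theta\le k_1$ and \eqref{second} for $k_1<\theta\le M$. Since $M/k_1\le k_2$, the integral is at most $2+4C+C(\ln k_2)/k_2$, which is bounded.
\end{proof}

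\subsection{General groups of step two}

Call a subalgebra $\fk$ {\it admissible} if it is spanned by some of the $X_j$ together with a subspace of $\g_2$. If $X_l\notin\fk$, put
\[
\fc_l(\fk):=\{Y\in\fk:[X_l,Y]\in\fk\}.
\]
This space contains $\fk\cap\g_2$, and $\fk\cap\g_2$ contains both $[\fk,\fk]$ and $[X_l,\fc_l(\fk)]$. Hence $\fc_l(\fk)$ and $\fc_l(\fk)+\F X_l$ are subalgebras. Define
\[
\kappa_l(\fk):=\delta\big(\fc_l(\fk)+\F X_l\big)-\delta\big(\fc_l(\fk)\big),\qquad
\Psi(\fk):=\delta(\fk)+\sum_{l:\,X_l\notin\fk}\kappa_l(\fk).
\]
One may think of $\kappa_l(\fk)$ as the logarithmic richness of the images of the $l$-lines in the space of cosets of $\fk$. At the two ends,
\begin{equation}\label{ends}
\Psi(\{0\})=\sum_l\delta(\F X_l)\ge\sum_l\ln k_l,\qquad\Psi(\g)=H(\xi).
\end{equation}

Let $\fk\subset\fk'$ be admissible with $X_l\notin\fk'$. Then $\fc_l(\fk)\subset\fc_l(\fk')$ and $\fc_l(\fk')\cap(\fc_l(\fk)+\F X_l)=\fc_l(\fk)$. Lemma \ref{lsuper} gives
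\begin{equation}\label{mono}
\kappa_l(\fk)\le\kappa_l(\fk').
\end{equation}

\begin{lemma}\label{lstep}
Let $\fk$ be admissible and $X_i\notin\fk$.
\begin{enumerate}[(a)]
\item If $[X_i,\fk]\subset\fk$, then $\Psi(\fk+\F X_i)\ge\Psi(\fk)$.
\item If $X_j\in\fk$ and $Z:=[X_i,X_j]\notin\fk$, then
\[
\Psi(\fk+\F Z)\ge\Psi(\fk)+\ln\min(k_ik_j,p)-C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $\fc_i(\fk)=\fk$, so $\delta(\fk)+\kappa_i(\fk)=\delta(\fk+\F X_i)$. The other terms do not decrease, by \eqref{mono}.

(b) Put $\fk':=\fk+\F Z$, $\fc:=\fc_i(\fk)$ and $\fc':=\fc_i(\fk')$. Suppose $Y\in\fk$ and $[X_i,Y]\in tZ+\fk$. Then $Y-tX_j\in\fc$. It follows that
\[
\fc'=\fc\oplus\F X_j\oplus\F Z,\qquad\fc'\cap\fk=\fc+\F X_j .
\]
Let $\fn:=\fc'\oplus\F X_i$. Since $[\fn,\fc]\subset\fk\cap\g_2\subset\fc$, the space $\fc$ is an ideal of $\fn$. The quotient $\fn/\fc$ has the basis $X_i,X_j,Z$, so the corresponding group is $\H^1$.

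Condition on $\xi\fn=g\fn$, and let $\eta$ be the image of $g^{-1}\xi$ in this quotient. We check that $\eta$ is $(k_i,k_j)$-spread. Let $l\in\{i,j\}$ and $y\in g\fn$. As $X_l\notin\fc$, the $l$-lines through distinct points of $y\fc$ are disjoint, and they lie in $y(\fc+\F X_l)$. Summing the spread condition for $\xi$ over $y\fc$ gives
\[
\P(\xi\in y\fc)\le k_l^{-1}\,\P\big(\xi\in y(\fc+\F X_l)\big),
\]
as required.

Apply Proposition \ref{pinfo} and average over the coset $g\fn$. For $\fa\subset\fn$ we have $H(\xi\fa\mid\xi\fn)=\delta(\fn)-\delta(\fa)$. So we obtain
\[
\delta(\fn)+\delta(\fc)-\delta(\fc+\F X_i)-\delta(\fc+\F X_j)\ge\ln\min(k_ik_j,p)-C .
\]
The left side equals
\[
\kappa_i(\fk')-\kappa_i(\fk)+\delta(\fc')-\delta(\fc'\cap\fk).
\]
By Lemma \ref{lsuper}, $\delta(\fc')-\delta(\fc'\cap\fk)\le\delta(\fk')-\delta(\fk)$. The terms of $\Psi$ with $l\ne i$ do not decrease, by \eqref{mono}. This proves (b).
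\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Give $X_j$ the label $(k_j^2,2j)$ and, for $i<j$, give $[X_i,X_j]$ the label $(k_ik_j,i+j)$. List all these vectors in decreasing lexicographic order of their labels, breaking ties arbitrarily. Each bracket $[X_i,X_j]$ then comes strictly between $X_i$ and $X_j$. Hence the span of every initial segment is an admissible subalgebra.

Go through the list. When a generator is reached, its brackets with all earlier generators are already present, so Lemma \ref{lstep}(a) applies. When a bracket is reached, exactly one of its two generators is present. Either the bracket is already in the span and nothing changes, or Lemma \ref{lstep}(b) applies.

The brackets of the second kind form a basis $\mathcal I_0$, and \eqref{ends} gives
\[
H(\xi)\ge\sum_l\ln k_l+\sum_{\{i,j\}\in\mathcal I_0}\ln\min(k_ik_j,p)-Cr .
\]
The basis $\mathcal I_0$ was chosen greedily in decreasing order of $k_ik_j$. By the greedy algorithm for bases of a vector space, it attains the maximum in the definition of $V(\k)$.
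\end{proof}

\section{Applications and generalizations}\label{s5}

\subsection{Sharpness}\label{sssharp}

The examples are lattice boxes, as in the plane.

\begin{proposition}\label{psharp}
Let $\G$ be of step two with rational structure constants in the basis $X_j$. Regard it over a field of characteristic zero, or over $\F_p$ with $p$ sufficiently large. For all integers $1\le k_j\le p$ there is a set $B$ with
\[
|B|=V(\k),\qquad|\pi_j(B)|\le CV(\k)/k_j,
\]
where $C$ depends only on the rational group. In particular $B$ contains a $c\k$-rich set.
\end{proposition}

\begin{proof}
Let $Z_1,\dots,Z_r$ be the brackets of the greedy basis $\mathcal I_0$, and let $\lambda_a$ be the product $k_ik_j$ belonging to $Z_a$. Every $\frac12[X_i,X_j]$ is a rational combination of those $Z_a$ with $\lambda_a\ge k_ik_j$. There are finitely many bases, so the coefficients are bounded and have a common denominator $q$ independent of $\k$. For large $p$ the bases over $\F_p$ and over $\Q$ are the same. Let $B$ consist of the elements
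\[
g=\sum_jx_jX_j+q^{-1}\sum_az_aZ_a,\qquad x_j,z_a\in\Z,\quad0\le x_j<k_j,\quad0\le z_a<\lambda_a .
\]
Then $|B|=V(\k)$. The $j$-line through $g$ contains $g\exp(-x_jX_j)$. For this point $x_j=0$, the other $x_i$ are unchanged, and each $z_a$ is changed by an integer of size $O(\lambda_a)$. This bounds $|\pi_j(B)|$. The last claim is Lemma \ref{prune}.
\end{proof}

The proposition also shows that, for such groups in characteristic zero, \eqref{LW} fails when $\sum_jb_j=Q$, $b_j\ge0$ and $b\notin\mathcal N$. Indeed, testing on $B$ with $k_j=R^{w_j}$ and letting $R\to\infty$ gives $w\cdot b\le\max_{\mathcal I}w\cdot b(\mathcal I)$ for all positive integer vectors $w$. Adding a constant to all $w_j$ changes both sides by the same amount, so this holds for all $w$. Hence $b\in\mathcal N$.

Finally, let $\G$ have any step over $\F_p$, and let the $k_j\le p$ be integers. The elements whose $X_j$-coordinate lies in $\{1,\dots,k_j\}$ for every $j$ form a $\k$-rich set of size $p^{N-m}\prod_jk_j$. This matches Theorem \ref{t1} when $k_{m-1}k_m\ge p$, and completes the proof of Remark \ref{rsharp}.

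\subsection{Translates of the moment curve}

Let $d\ge2$, $\gamma(t):=(t,t^2,\dots,t^d)$ and $\Gamma:=\gamma(\F)$.

\begin{corollary}\label{cmoment}
Let $\F$ have characteristic zero, or let $\F=\F_p$ with $p>d$. For all finite $A,B\subset\F^d$,
\[
|\{(a,b)\in A\times B:a-b\in\Gamma\}|\le C_d\Big((|A||B|)^{\frac d{2d-1}}+\frac{|A||B|}{p^{d-1}}+|A|+|B|\Big).
\]
\end{corollary}

\begin{proof}
Let $\g$ have the basis $X,Y_1,\dots,Y_d$, with $[X,Y_i]=Y_{i+1}$ for $i<d$ and all other brackets of basis vectors zero. Take $X_1:=X$ and $X_2:=X+Y_1$. Identify $\F^d$ with the abelian subgroup spanned by the $Y_i$, using the basis $Y_i/i!$. Then $\exp(tX_2)=\gamma(t)\exp(tX_1)$, and so
\[
a\exp(tX_1)=(a-\gamma(t))\exp(tX_2).
\]
Thus the pairs being counted form a set $E\subset\G$ with $|\pi_1(E)|\le|A|$ and $|\pi_2(E)|\le|B|$.

Take $k_1,k_2$ from Lemma \ref{prune}, so that $k_j\le p$ and $k_1k_2\ge|E|^2/(16|A||B|)$. If one of them is less than $64(d+1)^2$, the last two terms suffice. Otherwise Theorem \ref{t1} gives $|E|\ge c\,k_1k_2\min(k_1k_2,p)^{d-1}$, which rearranges to one of the first two terms.
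\end{proof}

So a set of $n$ points in $\mathbb C^d$ has $O(n^{1+1/(2d-1)})$ differences on the moment curve, counted with multiplicity. Path counting gives the exponent $1+1/d$.

In characteristic zero, take $B=S$ and $A=S+\gamma(T)$ for finite non-empty sets $S\subset\F^d$ and $T\subset\F$. Corollary \ref{cmoment} gives
\[
|S+\gamma(T)|\ge c_d\min\big(|S||T|,\ |S|^{1-\frac1d}|T|^{2-\frac1d}\big).
\]
By iteration, for every $\epsilon>0$ there is $l=l(d,\epsilon)$ such that the $l$-fold sumset of $\gamma(T)$ has at least $c_{d,\epsilon}|T|^{2d-1-\epsilon}$ elements. No assumption on the arithmetic nature or the diameter of $T$ is needed.

\subsection{The continuous inequalities}\label{sscont}

Let $\G$ be a real group of step two with rational structure constants. It contains a lattice $\Lambda=\Z^m\times q^{-1}\Z^r$. Identify $\G/\L_j$ with the hyperplane $\{x_j=0\}$, so that $\pi_j(\Lambda)\subset\Lambda$.

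Let $U$ be a finite union of bounded open boxes, and let $U_R$ be its image under the dilation $(x,z)\mapsto(Rx,R^2z)$. As $R\to\infty$,
\[
|\Lambda\cap U_R|=(q^r\m(U)+o(1))R^Q,\qquad
|\pi_j(\Lambda\cap U_R)|\le(q^r\m(\pi_j(U))+o(1))R^{Q-1}.
\]
The last term of \eqref{LW} is of lower order. Hence Corollary \ref{c1} gives
\[
\m(U)\le C\prod_{j=1}^m\m(\pi_j(U))^{\frac{b_j}{Q-1}},\qquad\forall\,b\in\mathcal N .
\]
Approximation from outside extends this to compact sets. Every corank $1$ group becomes rational after rescaling the $X_j$, so we recover \eqref{zhang}, with a worse constant than in \cite{Z24}.

\begin{thebibliography}{99}

\bibitem{CC09} E. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, Geom. Funct. Anal. 19 (2009).

\bibitem{CPT} D. Cheong, T. Pham and D. T. Tran, A functional Loomis--Whitney type inequality in the Heisenberg group and projection theorems over finite fields, preprint.

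\bibitem{C98} M. Christ, Convolution, curvature, and combinatorics: a case study, Int. Math. Res. Not. (1998).

\bibitem{CDKSY} M. Christ, J. Demmel, N. Knight, T. Scanlon and K. Yelick, On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups, preprint, 2015.

\bibitem{DKSS13} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, SIAM J. Comput. 42 (2013).

\bibitem{ESZ16} J. Ellenberg, J. Solymosi and J. Zahl, New bounds on curve tangencies and orthogonalities, Discrete Anal. (2016).

\bibitem{FOP20} K. F\"assler, T. Orponen and A. Pinamonti, Planar incidences and geometric inequalities in the Heisenberg group, preprint, 2020.

\bibitem{FP22} K. F\"assler and A. Pinamonti, Loomis--Whitney inequalities in Heisenberg groups, Math. Z. 301 (2022).

\bibitem{GK10} L. Guth and N. Katz, Algebraic methods in discrete analogs of the Kakeya problem, Adv. Math. 225 (2010).

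\bibitem{H26} K. Huang, Finner-like inequalities in the Heisenberg group, arXiv:2603.17147.

\bibitem{HS24} K. Huang and B. Stovall, Inequalities of Brascamp--Lieb type on the Heisenberg group, arXiv:2401.02510.

\bibitem{J26} B. Johnsrude, Discrete nonlinear H\"older--Brascamp--Lieb inequalities: a local approach, arXiv:2607.21864.

\bibitem{Le26} M. Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields, preprint, 2026 (cited from memory).

\bibitem{LW49} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric inequality, Bull. Amer. Math. Soc. 55 (1949).

\bibitem{MZ26} S.-C. Mao and Y. Zhang, Loomis--Whitney inequalities on Reiter--Heisenberg groups, arXiv:2609.10091.

\bibitem{R55} K. F. Roth, Rational approximations to algebraic numbers, Mathematika 2 (1955).

\bibitem{Sl26} K. Slavov, Sharp bounds for frame counts and setwise stabilizers in classical groups, arXiv:2608.11863.

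\bibitem{SZ17} S. Stevens and F. de Zeeuw, An improved point-line incidence bound over arbitrary fields, Bull. Lond. Math. Soc. 49 (2017).

\bibitem{S11} B. Stovall, $L^p$ improving multilinear Radon-like transforms, Rev. Mat. Iberoam. 27 (2011).

\bibitem{ST83} E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete geometry, Combinatorica 3 (1983).

\bibitem{TW03} T. Tao and J. Wright, $L^p$ improving bounds for averages along curves, J. Amer. Math. Soc. 16 (2003).

\bibitem{T15} C. D. T\'oth, The Szemer\'edi--Trotter theorem in the complex plane, Combinatorica 35 (2015).

\bibitem{Za15} J. Zahl, A Szemer\'edi--Trotter type theorem in $\R^4$, Discrete Comput. Geom. 54 (2015).

\bibitem{Z24} Y. Zhang, Loomis--Whitney inequalities on corank $1$ Carnot groups, arXiv:2402.02749.

\end{thebibliography}

\end{document}
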